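\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm,fullpage,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\ensuremath{(\mathrm{i})}}
\newcommand{\two}{\ensuremath{(\mathrm{ii})}}
\newcommand{\three}{\ensuremath{(\mathrm{iii})}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Sbar}{\overline{S}}
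\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title{Birational models of Hilbert schemes for rational surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be the minimal resolution of an arbitrary rational surface singularity. We construct birational models of $\Hilb^n(S)$ as moduli spaces of framed quiver representations, and we deduce that the corresponding section rings are finitely generated. The construction is governed by the representation type of the dual graph, with the self-intersection numbers forgotten. For a Dynkin graph, and so for every quotient singularity, it produces the model of $\det L^{[n]}$ whenever $L-K_S$ is nef. This extends the theorem of Bellamy and Craw for Kleinian singularities. An extended Dynkin graph requires one more inequality, and a wild graph requires $L$ to have degrees of order $\sqrt n$. The bound is sharp in the Dynkin case, and its order is sharp in the wild case.
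\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over $\CC$. Let $S\to X$ be the minimal resolution of a surface singularity. By Fogarty~\cite{Fogarty}, the Hilbert scheme $\Hilb^n(S)$ is a resolution of $\Sym^n(X)$, and one would like to know its birational models over $\Sym^n(X)$. The answer is complete when $X$ is Kleinian. In that case Kuznetsov~\cite{Kuznetsov} realised $\Hilb^n(S)$ as a Nakajima quiver variety, and Bellamy and Craw~\cite{BC} proved that varying the stability parameter produces every model. Craw and Yamagishi~\cite{CY} and Craw and Wye~\cite{CW} then located the Hilbert schemes of the crepant partial resolutions of $X$ among these models. All of this work relies on the symplectic form. Here we ask how much of the picture holds for an arbitrary rational singularity. There is then no symplectic form, the moduli spaces are obstructed, and the minimal model programme gives no general guarantee that the models exist. We find that the answer is controlled by the division of graphs into finite, tame and wild type.

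Let $X=\Spec R$ be a normal affine surface whose only singular point $x$ is rational, and let $f\colon S\to X$ be the minimal resolution. The exceptional curves $E_1,\dots,E_r$ are smooth and rational, and their dual graph $\Gamma$ is a tree. We regard $\Gamma$ as an \emph{unweighted} graph, and we record the self-intersections separately in the numbers
\[
\kappa_i\coloneqq K_S\cdot E_i=-E_i^2-2\geq 0.
\]
After passing to an \'etale neighbourhood of $x$ if necessary, we fix line bundles $L_i$ with $L_i\cdot E_j=\delta_{ij}$. Throughout, $L=\sum_i\ell_iL_i$ is a rational combination with all $\ell_i>0$, and $n\geq 2$. Write $L^{(n)}$ for the induced class on $\Hilb^n(S)$, write $B$ for the divisor of nonreduced subschemes, and set
\[
D_L\coloneqq L^{(n)}-\tfrac12B.
\]
When $L$ is integral, this is the determinant of the tautological bundle $L^{[n]}$. The classes $D_L$ form a slice of the interior of the movable cone, and $D_L$ is nef precisely when $\ell_i\geq n-1$ for all $i$ (Proposition~\ref{prop:cones}).

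In place of the preprojective algebra we use the endomorphism algebra of Van den Bergh's tilting bundle~\cite{VdB}, which is a version of the reconstruction algebra of Wemyss~\cite{Wemyss}. The class $L$ defines a stability parameter for framed modules over this algebra, and hence a moduli space $\M_L(n)$. We call $L$ \emph{generic} if every semistable point of this space is stable.

To state the main result, fix $c>0$ such that $(\sum_i\beta_i)^2\leq -\frac12c^2\beta^2$ for every effective cycle $\beta=\sum_i\beta_iE_i$. We say that $L$ is \emph{admissible} if it satisfies whichever of the following conditions applies to $\Gamma$:
\begin{enumerate}
\item[(A)] $\Gamma$ is a Dynkin diagram, and $\ell_i\geq\kappa_i$ for all $i$;
\item[(B)] $\Gamma$ is an extended Dynkin diagram with minimal imaginary root $\delta$, we have $\ell_i\geq \kappa_i$ for all $i$, and $\sum_i\delta_i(\ell_i-\kappa_i)\geq 1$;
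\item[(C)] $\Gamma$ is \emph{wild}, meaning neither of the above, and $\ell_i\geq \kappa_i+1+\lceil c\sqrt n\,\rceil$ for all $i$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $X$ be any rational surface singularity, and let $L$ be generic and admissible. Then $\M_L(n)$ is a normal, irreducible local complete intersection of dimension $2n$. It is projective over $\Sym^n(X)$ and isomorphic to $\Hilb^n(S)$ in codimension one, and
\[
\M_L(n)\cong\Proj\bigoplus_{k}H^0\big(\Hilb^n(S),kD_L\big),
\]
where $k\geq 0$ is sufficiently divisible. Moreover, the multigraded section ring of the closed cone spanned by all admissible classes $D_L$ is finitely generated.
\end{theorem}

If $X$ is Kleinian then every $L$ is admissible, and we recover the description of the models by variation of GIT quotient from \cite[Theorem~1.2]{BC}. Case (A) includes $\CC^2/G$ for every finite subgroup $G\subset\operatorname{GL}(2,\CC)$. It also includes singularities that are not log canonical, such as four $(-4)$-curves in the shape of $D_4$. Every tree is the graph of some rational singularity, so cases (B) and (C) occur as well.

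In case (A) the walls lie on the same hyperplanes as in the Kleinian case, whatever the self-intersection numbers. We identify the roots of $\Gamma$ with cycles $\sum_i\alpha_iE_i$.

\begin{theorem}\label{thm:walls}
Let $\Gamma$ be a Dynkin diagram with positive roots $\Phi^+$. In the interior of the admissible region, every wall of the Mori chamber decomposition of $\Hilb^n(S)$ lies on a hyperplane
\[
L\cdot\alpha=m\qquad(\alpha\in\Phi^+,\ 1\leq m\leq n-1).
\]
If $\alpha$ is a reduced cycle, then the whole intersection of such a hyperplane with the region consists of walls. In particular, for a cyclic quotient singularity these hyperplanes give exactly the Mori chamber decomposition of the region.
\end{theorem}

\begin{example}
The singularity $\frac15(1,2)$ has $E_1^2=-3$ and $E_2^2=-2$, so $L$ is admissible when $\ell_1\geq1$. For $n=4$ the walls are $\ell_1\in\{2,3\}$, $\ell_2\in\{1,2,3\}$ and $\ell_1+\ell_2\in\{2,3\}$. They bound fifteen chambers. The chamber $\ell_1,\ell_2>3$ gives $\Hilb^4(S)$ itself.
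\end{example}

Our last result shows that the hypotheses of Theorem~\ref{thm:main} reflect the actual behaviour of the moduli spaces.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[\one] Suppose that $\ell_i=\kappa_i>0$ for some $i$, and let $n>\kappa_i$. For every generic $L'$ close to $L$ with $L'\cdot E_i<\kappa_i$, the points of $\M_{L'}(n)$ that are not subschemes of $S$ form a locus of dimension at least $2n-1$.
\item[\two] Suppose that $\Gamma$ is wild. There exists $\varepsilon>0$ such that, for infinitely many $n$, some generic $L$ with all $\ell_i\geq\varepsilon\sqrt n$ satisfies $\dim\M_L(n)\geq(2+\varepsilon)n$.
\end{enumerate}
\end{theorem}

\begin{corollary}
The spaces $\M_L(n)$ are birational models of $\Hilb^n(S)$ for all $n$ and all generic $L$ beyond some bound that is independent of $n$ if and only if $\Gamma$ is a Dynkin or extended Dynkin diagram.
\end{corollary}

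We do not determine the models of the classes $D_L$ that are not admissible. These occupy a strip along the boundary of the movable cone, whose width is bounded in cases (A) and (B) and is $O(\sqrt n)$ in case (C). For quotient singularities these remaining models exist by \cite{BCHM}, but Theorem~\ref{thm:sharp} shows that in general a different construction is needed to describe them.

Here is the idea of the proof. A stable framed module is equivalent to a rank one sheaf $I$ on $S$ that may have torsion along the exceptional curves. The deformation theory of $I$ bounds the dimension of $\M_L(n)$ from below by $2n$. For the upper bound, we choose a $2$-form on $S$ that vanishes along a curve meeting each $E_i$ transversally in $\kappa_i$ points. It induces a degenerate $2$-form on $\Ext^1(I,I)$. Families concentrated over $x$ are isotropic, and the kernel of the form is controlled by the restriction of $I$ to the curve of zeros. When this estimate is combined with Riemann--Roch, the self-intersection numbers cancel from the quadratic terms. What remains is the Tits form of $\Gamma$.

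Several of these tools have well-known precedents. The $2$-form is that of Mukai~\cite{Mukai}, and its vanishing on rationally trivial families goes back to Mumford~\cite{Mumford}. In the symplectic case, isotropy is the standard way to bound the fibres of a quiver variety~\cite{Nakajima}. Wall-crossing for framed perverse coherent sheaves was studied by Nakajima and Yoshioka~\cite{NY} for a $(-1)$-curve, and by Nagao and Nakajima~\cite{NN} for small resolutions of threefolds. Karmazyn~\cite{Karmazyn} constructed $S$ itself by quiver GIT, and Bartocci, Bruzzo, Lanza and Rava~\cite{BBLR} gave a quiver description of $\Hilb^n(S)$ when $S$ is the total space of $\cO_{\PP^1}(-b)$.

\section{On quiver moduli for rational singularities}

In this section we define the moduli spaces and give two supplies of stable objects.

\subsection{The Tits form}
Write $E=\bigcup_iE_i$. We use two standard facts about rational singularities: every nef line bundle on $S$ is globally generated and has no higher cohomology \cite[Theorem~12.1]{Lipman}, and $\chi(\cO_\beta)\geq1$ for every nonzero effective cycle $\beta$ on $E$ \cite{Artin}. In particular, $\omega_S$ is globally generated. The \emph{Tits form} of $\Gamma$ is
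\[
q(\beta)\coloneqq\sum_i\beta_i^2-\sum_{\text{edges }\{i,j\}}\beta_i\beta_j.
\]
It is positive definite for a Dynkin diagram. For an extended Dynkin diagram it is positive semidefinite and vanishes only on multiples of $\delta$. For a wild graph it takes negative values. Since $E_i^2=-2-\kappa_i$, we have
\begin{equation}\label{eqn:RR}
-\beta^2=2q(\beta)+\sum_i\kappa_i\beta_i^2\qquad\text{and}\qquad\chi(\cO_\beta)=q(\beta)+\frac12\sum_i\kappa_i\beta_i(\beta_i-1).
\end{equation}

\subsection{Perverse sheaves and modules}
Let $\cT$ be the category of coherent sheaves $Q$ on $S$ with $H^1(Q)=0$. It contains $\cO_S$ and is closed under quotients. Let $\cF$ be the category of coherent sheaves that receive no nonzero map from $\cT$. Bridgeland's abelian category $\Per={}^0\!\Per(S/X)$ consists of the complexes $F$ with $\cH^{-1}(F)\in\cF$, with $\cH^0(F)\in\cT$, and with no other cohomology sheaves \cite{Bridgeland}, \cite[Section~3.1]{VdB}. Each such $F$ sits in a short exact sequence
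\[
0\to\cH^{-1}(F)[1]\to F\to\cH^0(F)\to0
\]
in $\Per$.

Let $0\to\cO_S^{d_i-1}\to\cM_i\to L_i\to0$ be the extension defined by a set of generators of the $R$-module $H^1(L_i^{-1})$. Put $\cM_0=\cO_S$ and $d_0=1$, and set $\cM=\bigoplus_{i=0}^r\cM_i$ and $A=\End(\cM)$. Van den Bergh~\cite[Section~3.2]{VdB} proved that $F\mapsto\mathbf R\Gamma(\cM\otimes F)$ is a derived equivalence that identifies $\Per$ with the category of finitely generated $A$-modules. Under this equivalence, finite-dimensional modules correspond to objects with proper support. Flat families of such modules correspond to perfect complexes with proper support and with fibres in $\Per$ (compare \cite{Karmazyn}).

From now on, objects of $\Per$ are assumed to have proper support. If $c_1(F)=\sum_i\beta_iE_i$, then the module $F$ has dimension $\chi(F)$ at vertex $0$ and dimension $d_i\chi(F)+\beta_i$ at vertex $i\geq1$. Define
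\[
\chi_L(F)\coloneqq\chi(F)+L\cdot c_1(F).
\]
Since all $\ell_i$ are positive, we have
\begin{equation}\label{eqn:positive}
\chi_L(Q)>0\quad\text{for every nonzero }Q\in\cT\text{ with proper support.}
\end{equation}

\subsection{Framed modules}
Adjoin to $A$ a vertex $\infty$ and an arrow $\infty\to0$, with no new relations. A module of dimension one at $\infty$ is then a \emph{pair} $(F,s)$, consisting of an object $F\in\Per$ and a morphism $s\colon\cO_S\to F$. We call the pair \emph{$L$-stable} if
\begin{enumerate}
\item[\one] $\chi_L(F')>0$ for every nonzero subobject $F'\subseteq F$; and
\item[\two] $\chi_L(F'')<0$ for every nonzero quotient $F\to F''$ that kills $s$.
\end{enumerate}
This is King's stability for the parameter with $\theta_i=\ell_i$ for $1\leq i\leq r$, with $\theta_0=1-\sum_{i\geq 1}d_i\ell_i$, and with $\theta_\infty=-\chi_L(F)$. Semistability is defined by the weak inequalities.

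Let $\M_L(n)$ be the moduli scheme of $L$-semistable pairs with $c_1(F)=0$ and $\chi(F)=n$, as constructed in \cite{King}. It is projective over an affine scheme. The dimension vector is indivisible, so $L$ is generic away from finitely many hyperplanes. For generic $L$ the moduli space is fine. It then carries tautological bundles $\cR_0,\dots,\cR_r$, normalised so that the bundle at $\infty$ is trivial, and $\bigotimes_i\det(\cR_i)^{\theta_i}$ is ample.

A nonzero pure one-dimensional sheaf $T$ supported on $E$ is called a \emph{wall sheaf} for $L$ if $\chi_L(T)=0$ and $\chi_L(T')<0$ for every subsheaf $0\neq T'\subsetneq T$.

\begin{lemma}\label{lem:stable}
\begin{enumerate}
\item[\one] Let $Z\subset S$ be a subscheme that is proper over $\CC$, such that $R\to H^0(\cO_Z)$ is surjective. Then $(\cO_Z,1)$ is $L$-stable for every $L$.
\item[\two] Let $T$ be a wall sheaf for $L$. Then $T[1]$ lies in $\Per$ and is a stable $A$-module with $\chi_L(T[1])=0$.
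\end{enumerate}
\end{lemma}
\begin{proof}
For \one, a subobject of $\cO_Z$ is a sheaf in $\cT$, so the first stability condition follows from \eqref{eqn:positive}. Let $F''$ be a quotient that kills $1$. The section $1$ generates the $R$-module $H^0(\cO_Z)$, so $\mathbf R\Gamma(F'')=0$. The fibres of $f$ have dimension at most one, so each cohomology sheaf of $F''$ is also acyclic. Hence $\cH^{-1}(F'')\in\cT\cap\cF=0$. Thus $\cO_Z\to F''$ is a map of sheaves that kills $1$, which gives $F''=0$.

For \two, \eqref{eqn:positive} shows that $T$ has no nonzero subsheaf in $\cT$, so $T\in\cF$. A nonzero proper quotient of $T[1]$ has the form $G[1]$, where $G\in\cF$ fits into an exact sequence $0\to T'\to T\to G\to Q\to0$ with $Q\in\cT$. Here $T'\neq T$, since otherwise $G\in\cT\cap\cF$. Also, $T'$ and $Q$ are not both zero. Therefore $\chi_L(G[1])=\chi_L(T')-\chi_L(Q)<0$.
\end{proof}

\section{The birational models as quiver moduli}

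\subsection{The sheaf of a stable pair}
Given a pair $(F,s)$, define $I$ by the exact triangle
\begin{equation}\label{eqn:triangle}
I\longrightarrow\cO_S\stackrel{s}{\longrightarrow}F.
\end{equation}

\begin{lemma}\label{lem:sheaf}
Let $(F,s)$ be a stable point of $\M_L(n)$. Put $T=\cH^{-1}(F)$, $\beta=c_1(T)$ and $m=-\chi(T)$. Then $I$ is a sheaf with no zero-dimensional subsheaf, and there is an exact sequence
\[
0\longrightarrow T\longrightarrow I\longrightarrow\mathcal I_W(-\beta)\longrightarrow0
\]
for a finite subscheme $W\subset S$. We have
\begin{equation}\label{eqn:n}
n=\chi(\cO_\beta)+m+\operatorname{length}(W).
\end{equation}
If $\beta=0$ then $(F,s)=(\cO_W,1)$, and if $\beta\neq0$ then $m>L\cdot\beta$.
\end{lemma}
\begin{proof}
Let $Q$ be the cokernel of $\cO_S\to\cH^0(F)$. The image of this map lies in $\cT$, so $Q$ is a quotient of $F$ in $\Per$ that kills $s$. Stability and \eqref{eqn:positive} force $Q=0$. Hence $I$ is an extension of the ideal sheaf $\ker(\cO_S\to\cH^0(F))$ by $T$. Since $c_1(F)=0$, this ideal has the form $\mathcal I_W(-\beta)$, and taking Euler characteristics gives \eqref{eqn:n}. The sheaf $T\in\cF$ has no zero-dimensional subsheaf, so it vanishes if $\beta=0$. If $\beta\neq0$, then applying stability to $T[1]\subset F$ gives $m-L\cdot\beta>0$.
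\end{proof}

We call $(\beta,m)$ the \emph{type} of the pair. The stable pairs with $\beta=0$ are those for which $F$ is a sheaf, so they form an open subscheme $\M_L^\circ(n)$. A family of such pairs is a flat family of finite subschemes, so $\M_L^\circ(n)$ is also an open subscheme of $\Hilb^n(S)$.

\begin{lemma}\label{lem:open}
The complement of $\M^\circ_L(n)$ in $\Hilb^n(S)$ has codimension at least two. On $\M^\circ_L(n)$, the class $\bigotimes_i\det(\cR_i)^{\theta_i}$ is equal to $D_L$.
\end{lemma}
\begin{proof}
If the part of a finite subscheme $Z$ supported on $E$ has length at most one, then $Z\to X$ is a closed immersion, so $Z$ is stable by Lemma~\ref{lem:stable}. The punctual Hilbert scheme of length $k$ has dimension $k-1$, so the subschemes of length $j$ supported on $E$ form a locus of dimension $j$. The unstable locus therefore has dimension at most $\max_{j\geq2}\big(j+2(n-j)\big)=2n-2$.

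For the second statement, $\cR_i$ restricts to the tautological bundle $\cM_i^{[n]}$. Hence $\det\cR_0=\cO(-B/2)$, and $\det\cR_i=L_i^{(n)}\otimes\cO(-d_iB/2)$ for $i\geq1$. The result follows because $\sum_{i\geq 0}d_i\theta_i=1$.
\end{proof}

\subsection{Local equations}
Let $\Sbar$ be a smooth projective compactification of $S$. Since $F$ has proper support, the triangle \eqref{eqn:triangle} defines $I$ on $\Sbar$. Write $e_j$ for the dimension of the traceless part $\Ext^j_{\Sbar}(I,I)_0$. We compare the deformations of $(F,s)$ with those of $I$, as Pandharipande and Thomas~\cite{PT} do for stable pairs on threefolds.

\begin{lemma}\label{lem:local}
At a stable point of $\M_L(n)$ we have $e_0=0$ and $e_1-e_2=2n$. The Kodaira--Spencer map identifies the tangent space with $\Ext^1(I,I)_0$, and the completed local ring is the quotient of a power series ring in $e_1$ variables by at most $e_2$ equations.
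\end{lemma}
\begin{proof}
Since $\beta$ is exceptional, $\Hom(I,\cO_{\Sbar})=H^0(\cO_{\Sbar}(\beta))=\CC$. The group $\Ext^{-1}(I,F)$ is the kernel of $\Hom(F,F)\to\Hom(\cO,F)$, and this kernel vanishes because a stable module has only scalar endomorphisms. Applying $\Hom(I,-)$ to \eqref{eqn:triangle} now shows that $I$ is simple, so $e_0=0$. As $\operatorname{ch}(I)=(1,0,-n)$, Riemann--Roch gives $e_1-e_2=2n$.

We claim that deforming the pair over an Artin local ring $\Lambda$ is equivalent to deforming $I$ with trivial determinant. A deformation of the pair gives a perfect complex $I_\Lambda$ whose closed fibre is the sheaf $I$, so $I_\Lambda$ is a flat sheaf. Its determinant is a deformation of $\cO_{\Sbar}$ that is trivialised away from $Y=E\cup W$. We have $H^1_Y(\cO_{\Sbar})=0$, by duality and the Grauert--Riemenschneider theorem. By induction on the length of $\Lambda$, the trivialising section therefore extends across $Y$. It is a nonzero constant on the closed fibre, so $\det I_\Lambda$ is trivial.

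Conversely, let $I_\Lambda$ be a flat deformation with trivial determinant. Since $I$ has no zero-dimensional subsheaf, $I_\Lambda$ has a two-term locally free resolution. The maximal minors of this resolution define a map $I_\Lambda\to\det I_\Lambda\cong\cO$ that is nonzero on the closed fibre. Since $\Hom(I,\cO)=\CC$, this map generates the $\Lambda$-module $\Hom(I_\Lambda,\cO)$. Thus $I\to\cO$ lifts, uniquely up to a unit, and the cone of the lift is a deformation of the pair. The two constructions are mutually inverse, which proves the claim.

Finally, deformations with fixed determinant of a simple sheaf of positive rank have tangent space $\Ext^1(I,I)_0$ and obstructions in $\Ext^2(I,I)_0$. This gives the stated presentation; see \cite{Artamkin} and \cite[Section~4.5 and Proposition~2.A.11]{HL}.
\end{proof}

\subsection{The dimension estimate}
The next result is the main step. It holds for every graph $\Gamma$ and every $L$.

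\begin{proposition}\label{prop:estimate}
Let $Y$ be an irreducible subvariety of the stable locus of $\M_L(n)$, and let $(\beta,m)$ be the type of a general point of $Y$. Then
\[
\dim Y\leq2n-q(\beta)-(m-K_S\cdot\beta).
\]
\end{proposition}
\begin{proof}
\textsc{Step 1: reduction to pairs supported on $E$.}
After shrinking $Y$, the family splits as $F=F_0\oplus\cO_Z$, where $F_0$ is supported on $E$ and $Z\subset S\setminus E$ is a subscheme of constant length $n-n_0$. The pair $(F_0,s_0)$ is stable, because its subobjects and quotients are also subobjects and quotients of $F$. It has the same type as $(F,s)$. The resulting map $Y\to\M_L(n_0)\times\Hilb^{n-n_0}(S\setminus E)$ is injective, and the second factor has dimension $2(n-n_0)$. We may therefore assume that every pair in $Y$ is supported on $E$.

\smallskip
\textsc{Step 2: choice of compactification.}
The statement now depends only on an \'etale neighbourhood of $x$. Choose a projective compactification $X_1$ of $X$ that is smooth away from $x$, and let $f_1\colon S_1\to X_1$ be its minimal resolution. For a sufficiently ample divisor $H$ on $X_1$, the bundle $\omega_{S_1}(f_1^*H)$ is globally generated. The double cover of $S_1$ branched along a general member of $|2f_1^*H|$ is \'etale over $E$, and its canonical bundle is globally generated. Replacing $X$ by a neighbourhood of one of the two points over $x$, we may assume that $\omega_{\Sbar}$ is globally generated.

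\smallskip
\textsc{Step 3: isotropy.}
Shrink $Y$ so that it is smooth and affine, and let $\mathbb I$ be the family of sheaves $I$ on $Y\times\Sbar$. The Hodge-theoretic class $\operatorname{ch}_2(\mathbb I)$ has a K\"unneth component in $H^0(\Omega_Y^2)\otimes H^2(\cO_{\Sbar})$. Up to a nonzero constant, the value of this component on tangent vectors $a,b\in T_yY\subseteq\Ext^1(I,I)_0$ is $\tr(a\circ b)$; see \cite[Sections~10.1 and~10.3]{HL}. The component is additive on $K_0(Y\times\Sbar)$, and it vanishes on classes pulled back from $\Sbar$.

Now $[\cO]-[\mathbb I]$ is the class of a complex supported on $Y\times E$. By d\'evissage it is a sum of classes pushed forward from the groups
\[
K_0(Y\times E_i)=K_0(Y)\otimes K_0(\PP^1).
\]
Only finitely many vector bundles on $Y$ appear in this sum. Once we shrink $Y$ to make them trivial, $[\mathbb I]$ is pulled back from $\Sbar$. Hence
\begin{equation}\label{eqn:isotropic}
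\tr(a\circ b)=0\qquad\text{for all }y\in Y\text{ and all }a,b\in T_yY.
\end{equation}

\smallskip
\textsc{Step 4: the rank of the form.}
Fix $y\in Y$, and use the notation of Lemma~\ref{lem:sheaf}. Let $\sigma\in H^0(\omega_{\Sbar})$ be general. Its divisor $C$ is smooth, avoids $W$ and the nodes of $E$, and meets each $E_i$ transversally in $\kappa_i$ points. Let $\cE$ be the traceless summand of $\mathbf R\mathcal{H}om(I,I)$, so $\cE$ is supported on $E$. By Serre duality, the rank $\rho$ of the bilinear form $\int\sigma\wedge\tr(a\circ b)$ on $\Ext^1(I,I)_0=H^1(\cE)$ equals the rank of the last map in the exact sequence
\[
0=H^0(\cE)\longrightarrow H^0(\cE\otimes\omega)\longrightarrow H^0(\cE\otimes\omega|_C)\longrightarrow H^1(\cE)\stackrel{\sigma}{\longrightarrow}H^1(\cE\otimes\omega).
\]
Here the restriction to $C$ is derived. Serre duality also gives $\dim H^0(\cE\otimes\omega)=e_2$. Writing $h=\dim H^0(\cE\otimes\omega|_C)$, we obtain $\rho=e_1+e_2-h$. A form on a space of dimension $e_1$ that vanishes on a subspace of dimension $u$ has rank at most $2(e_1-u)$. So \eqref{eqn:isotropic} and Lemma~\ref{lem:local} give
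\begin{equation}\label{eqn:half}
\dim Y\leq e_1-\tfrac12\rho=n+\tfrac12h.
\end{equation}

Near a point of $C\cap E_i$, the sheaf $I$ is the direct sum of a line bundle and the pure sheaf $T$. Its derived restriction to $C$ is therefore $\cO_C\oplus\tau$, where $\tau$ has length $\beta_i$. This point contributes
\[
\dim\big(\End(\cO_C\oplus\tau)/\cO_C\cdot\operatorname{id}\big)=\dim\tau+\dim\End(\tau)\leq\beta_i+\beta_i^2
\]
to $h$. Thus \eqref{eqn:half} yields $\dim Y\leq n+\frac12\sum_i\kappa_i\beta_i(\beta_i+1)$. On the other hand, \eqref{eqn:RR} and \eqref{eqn:n} give
\[
n\geq q(\beta)+m+\frac12\sum_i\kappa_i\beta_i(\beta_i-1).
\]
Combining the two inequalities, we find that $2n-\dim Y\geq q(\beta)+m-\sum_i\kappa_i\beta_i$.
\end{proof}

\subsection{Construction of the models}

\begin{lemma}\label{lem:two}
If $L$ is admissible, then every stable point of $\M_L(n)$ of type $(\beta,m)$ with $\beta\neq0$ satisfies $q(\beta)+m-K_S\cdot\beta\geq2$.
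\end{lemma}
\begin{proof}
The left-hand side is an integer, and by Lemma~\ref{lem:sheaf} it is strictly greater than $q(\beta)+(L-K_S)\cdot\beta$. So it suffices to show that the latter number is at least $1$. In cases (A) and (B) this is clear when $q(\beta)\geq1$. The only other possibility is that we are in case (B) and $\beta$ is a multiple of $\delta$, and then $(L-K_S)\cdot\beta\geq1$ by hypothesis.

In case (C), write $|\beta|=\sum_i\beta_i$. Since $m>K_S\cdot\beta\geq 0$, equation \eqref{eqn:n} gives $n\geq-\beta^2/2$, and hence $|\beta|\leq c\sqrt n$. Therefore
\[
q(\beta)+(L-K_S)\cdot\beta\geq-|\beta|^2+(1+c\sqrt n\,)|\beta|\geq|\beta|\geq1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\M=\M_L(n)$. By Proposition~\ref{prop:estimate} and Lemma~\ref{lem:two}, the complement of $\M_L^\circ(n)$ in $\M$ has dimension at most $2n-2$. By Lemma~\ref{lem:local}, every irreducible component of $\M$ has dimension at least $2n$. Since $\M^\circ_L(n)$ is smooth and irreducible of dimension $2n$, it follows that $\M$ is irreducible of dimension $2n$ and smooth in codimension one. The equations in Lemma~\ref{lem:local} then form a regular sequence. So $\M$ is a local complete intersection, and it is normal by Serre's criterion.

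By Lemma~\ref{lem:open}, the normal varieties $\M$ and $\Hilb^n(S)$ agree outside closed subsets of codimension at least two. Corresponding line bundles on them therefore have the same sections. In particular $\Spec H^0(\cO_\M)=\Sym^n(X)$, and since $\M$ is projective over an affine scheme, it is projective over $\Sym^n(X)$. The ample class $\bigotimes_i\det(\cR_i)^{\theta_i}$ corresponds to $D_L$, which gives the description of $\M$ as a $\Proj$.

For the final statement, the closed cone spanned by the admissible classes is rational polyhedral and of full dimension. The GIT fan divides it into finitely many rational polyhedral cones of full dimension, each of which lies in the closure of the GIT chamber of some generic admissible $L$. Every class in such a cone is semiample on $\M_L(n)$, because it is the pullback of an ample class under a morphism given by variation of GIT quotient. The multigraded section ring of finitely many semiample bundles is finitely generated, by Zariski's lemma \cite[Lemma~2.8]{HK}, whose proof applies over an affine base. So each of these cones has a finitely generated section ring, and together these rings generate the ring of the whole cone.
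\end{proof}

\section{Computing the walls}

We now locate the walls. We then use the modules that appear on them to show that Theorem~\ref{thm:main} is sharp.

\subsection{Walls and roots}

\begin{lemma}\label{lem:roots}
If $L$ is not generic, then $L\cdot\alpha=m$ for an integer $1\leq m\leq n-1$ and a nonzero effective cycle $\alpha$ with $q(\alpha)\leq1$.
\end{lemma}
\begin{proof}
A strictly semistable pair has one framed Jordan--H\"older factor $(F_0,s_0)$ and at least one unframed stable factor $F'$, which satisfies $\chi_L(F')=0$. The quotient $\cH^0(F')$ vanishes by \eqref{eqn:positive}. So $F'=T[1]$ for a pure sheaf $T$ with $\End(T)=\CC$. Put $\alpha=c_1(T)$ and $m=-\chi(T)$, so that $m=L\cdot\alpha>0$. Since $\chi_L(F_0)=n>0$, stability forces $s_0\neq0$. Counting dimensions at vertex $0$ then gives $m\leq n-1$.

Let $C$ be the divisor of a general section of $\omega_S$. As in Step~4 above, $\dim\End(T|_C)\leq\sum_i\kappa_i\alpha_i^2$. Serre duality and the sequence $0\to T\to T\otimes\omega_S\to T|_C\to0$ therefore give $\dim\Ext^2(T,T)\leq1+\sum_i\kappa_i\alpha_i^2$. Hence
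\[
-\alpha^2=\chi(T,T)\leq2+\sum_i\kappa_i\alpha_i^2,
\]
and \eqref{eqn:RR} shows that $q(\alpha)\leq1$.
\end{proof}

The classes $L_1^{(n)},\dots,L_r^{(n)}$ and $B$ form a basis of $N^1(\Hilb^n(S)/\Sym^n(X))$. Indeed, the curves in $S^n$ contracted over $X^n$ are numerically spanned by the copies of the $E_i$ in the factors, the variety $\Sym^n(S)$ is $\QQ$-factorial, and $B$ is the only exceptional divisor of the Hilbert--Chow morphism.

\begin{proposition}\label{prop:cones}
For any rational singularity, $\M_L(n)\cong\Hilb^n(S)$ when all $\ell_i>n-1$. The class $\sum_ia_iL_i^{(n)}-\frac t2B$ is nef if and only if $a_i\geq(n-1)t\geq0$ for all $i$. It lies in the closed movable cone if and only if $t\geq 0$ and all $a_i\geq0$.
\end{proposition}
\begin{proof}
Suppose that all $\ell_i>n-1$. Then $L$ is generic by Lemma~\ref{lem:roots}. A point of type $(\beta,m)$ with $\beta\neq0$ would have $m>n-1$ by Lemma~\ref{lem:sheaf}, contradicting \eqref{eqn:n}. So $\M_L(n)=\M^\circ_L(n)$ is a nonempty open subscheme of $\Hilb^n(S)$. It is also closed, because both schemes map to the affine quotient and $\M_L(n)$ is proper over it. This proves the first statement, and it shows that $D_L$ is ample.

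For arbitrary $L$, semi-invariants provide sections of multiples of $D_L$ with no common zero on $\M_L^\circ(n)$. So $D_L$ is movable by Lemma~\ref{lem:open}. The stated inequalities are therefore sufficient.

For necessity, a general fibre of $B\to\Sym^n(S)$ has degree $t$. A curve along which one point moves in $E_i$, while the others are fixed away from $E$, has degree $a_i$. Each of these families of curves covers a divisor, so movable classes satisfy $t\geq0$ and $a_i\geq0$. Finally, a line in $\Sym^n(E_i)\cong\PP^n$ has degree $a_i-(n-1)t$.
\end{proof}

We will use the following standard fact twice. Let $N_1$ and $N_2$ be nonisomorphic modules that are stable for a parameter $\theta$. In a nonsplit extension $0\to N_1\to N\to N_2\to0$, the only nonzero proper submodule on which $\theta$ vanishes is $N_1$. So $N$ is $\theta'$-stable for every $\theta'$ close to $\theta$ with $\theta'(N)=0$ and $\theta'(N_1)>0$. Moreover, $N$ determines $N_1$, $N_2$ and its class in $\PP\Ext^1(N_2,N_1)$.

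\begin{proof}[Proof of Theorem~\ref{thm:walls}]
For a Dynkin diagram, the nonzero effective cycles with $q\leq1$ are the positive roots. The first statement therefore follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:roots}.

Let $\alpha$ be a reduced root, so $\alpha$ is a connected tree of rational curves. Let $L$ be a general point of the hyperplane $L\cdot\alpha=m$ in the admissible region. Each node of $\alpha$ divides it into two connected curves $\alpha'$ and $\alpha''$, which we call \emph{sides}. A line bundle $T$ on $\alpha$ with $\chi(T)=-m$ satisfies $\chi_L(T|_{\alpha'})+\chi_L(T|_{\alpha''})=1$, and neither term is an integer. On a tree, the total degree and the degree on one side of each node can be prescribed independently. So we may choose $T$ with $\chi_L(T|_{\alpha'})>0$ for every side $\alpha'$, as in the theory of compactified Jacobians~\cite{OS}. The complement of a proper connected subcurve is a disjoint union of sides, so the largest subsheaf of $T$ supported on that subcurve has $\chi_L<0$. Hence $T$ is a wall sheaf.

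Choose $W\subset S\setminus E$ of length $n-m-1$. By Lemma~\ref{lem:stable}, both $N_1=(\cO_\alpha\oplus\cO_W,1)$ and $N_2=T[1]$ are $L$-stable. Since $T$ has degree $-m-1$, the space $\Ext^1(N_2,N_1)=\Hom(T,\cO_\alpha)$ has dimension at least $m+2$. On one side of the hyperplane, the model $\M_{L'}(n)$ therefore contains a complete curve whose points all have the same Jordan--H\"older factors for $L$. The class $D_L$ is nef on this model and has degree zero on the curve, so $L$ lies on a wall. For a cyclic quotient singularity $\Gamma$ has type $A$, so every positive root is reduced.
\end{proof}

\subsection{Beyond the admissible region}

\begin{lemma}\label{lem:lower}
Let $\beta$ be a nonzero effective cycle such that $R\to H^0(\cO_\beta)$ is surjective. Suppose that there is a family of wall sheaves for $L$ of class $\beta$, over a base of dimension $1-q(\beta)$, in which each isomorphism class occurs only finitely often. Put $m=L\cdot\beta$, and let $n\geq m+\chi(\cO_\beta)$. Then, for generic $L'$ close to $L$ with $L'\cdot\beta<m$, we have
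\[
\dim\big(\M_{L'}(n)\setminus\M_{L'}^\circ(n)\big)\geq2n-q(\beta)-(m-K_S\cdot\beta).
\]
\end{lemma}
\begin{proof}
Let $T$ be a member of the family, and let $W\subset S\setminus E$ have length $w=n-m-\chi(\cO_\beta)$. By Lemma~\ref{lem:stable}, both $N_1=T[1]$ and $N_2=(\cO_\beta\oplus\cO_W,1)$ are $L$-stable. An extension of $N_2$ by $N_1$ consists of an extension in $\Per$ together with a lift of the section $1$. Since the cone of this section is $\mathcal I_W(-\beta)[1]$, we have
\[
\Ext^1(N_2,N_1)=\Ext^1_S(\mathcal I_W(-\beta),T)=H^1(T(\beta)).
\]
This space has dimension at least $-\chi(T(\beta))=m-\beta^2>0$. The nonsplit extensions are $L'$-stable and have $\cH^{-1}=T$. Letting $T$, $W$ and the extension vary, we obtain a locus of dimension at least
\[
(1-q(\beta))+2w+(m-\beta^2-1)=2n-q(\beta)-m+K_S\cdot\beta,
\]
where we used $2\chi(\cO_\beta)=-\beta^2-K_S\cdot\beta$.
\end{proof}

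Thus the bound in Proposition~\ref{prop:estimate} is attained whenever such a family of wall sheaves exists. For wild graphs we obtain such families from quiver representations. Let $C_\Gamma$ be the Cartan matrix of $\Gamma$, which is the matrix of the form $2q$.

\begin{lemma}\label{lem:wild}
Suppose that $\Gamma$ is wild.
\begin{enumerate}
\item[\one] There is a cycle $\beta$ with all $\beta_i>0$ such that $C_\Gamma\beta\leq0$, $q(\beta)<0$ and $-\beta$ is nef.
\item[\two] Let $\beta$ be any such cycle, and let $L_0=\sum_ia_iL_i$ with positive integers $a_i$. There exist classes $L$ arbitrarily close to $L_0$, with $L\cdot\beta=L_0\cdot\beta$, for which the hypotheses of Lemma~\ref{lem:lower} hold.
\end{enumerate}
\end{lemma}
\begin{proof}
For \one, let $\Delta$ be the diagonal matrix with entries $\kappa_i$. The matrix $C_\Gamma+\Delta$ is the negative of the intersection matrix, so it is positive definite, whereas $C_\Gamma$ is not positive semidefinite. Hence $C_\Gamma+\mu\Delta$ is positive semidefinite and singular for some $0<\mu<1$. By the Perron--Frobenius theorem, its kernel contains a vector with positive entries. For a rational number $0<\mu'\leq\mu$, this vector lies in the rational polyhedral cone
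\[
-\Delta\beta\leq C_\Gamma\beta\leq-\mu'\Delta\beta.
\]
The cone therefore contains an integer vector with positive entries. Since $\Delta\neq0$, such a vector has the required properties.

For \two, nefness of $-\beta$ gives $H^1(\cO_S(-\beta))=0$, so $R\to H^0(\cO_\beta)$ is surjective. Orient the tree $\Gamma$ so that each vertex is a source or a sink. A sincere dimension vector with $C_\Gamma\beta\leq0$ and $q(\beta)<0$ is a Schur root, by a theorem of Kac (see \cite{KR}). By \cite[Proposition~4.4]{King}, there is then a weight $\vartheta$ with $\vartheta(\beta)=0$ that is negative on every nonzero proper subrepresentation of a general representation $V$ of dimension $\beta$. These stable representations have a moduli space of dimension $1-q(\beta)$, which carries a family \'etale locally.

Write $P_i=\cO_{E_i}(-1)$. For $i\neq j$, the space $\Ext^1(P_i,P_j)$ has dimension one if $i$ and $j$ are adjacent, and it vanishes otherwise. So the maps of $V$ define an extension
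\[
0\longrightarrow\bigoplus_{j\text{ sink}}V_j\otimes P_j\longrightarrow T_V\longrightarrow\bigoplus_{i\text{ source}}V_i\otimes P_i\longrightarrow0.
\]
The sheaf $T_V$ is acyclic and determines $V$ up to isomorphism. Each $P_i$ is a one-dimensional $A$-module at vertex $i$, so the $A$-submodules of $T_V$ are exactly the subrepresentations of $V$.

A subsheaf $T'\subseteq T_V$ has no sections, so $\chi(T')\leq0$. If $\chi(T')=0$, then $T'$ and $T_V/T'$ are acyclic, so $T'$ is a submodule. Regard $\vartheta$ as the class $\sum_i\vartheta_iL_i$. For all sufficiently small rational $\eta>0$, it follows that $\chi(T')+\eta\,\vartheta\cdot c_1(T')<0$ for every nonzero proper subsheaf $T'$. Hence $T_V\otimes L_0^{-1}$ is a wall sheaf for $L=L_0+\eta\vartheta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For \one, the sheaf $\cO_{E_i}(-\kappa_i-1)$ is a wall sheaf for $L$. Apply Lemma~\ref{lem:lower} with $\beta=E_i$ and $m=\kappa_i$, noting that $q(\beta)=\chi(\cO_\beta)=1$.

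For \two, take a cycle $\gamma$ as in Lemma~\ref{lem:wild}\one, and write $|\gamma|=\sum_i\gamma_i$. After replacing $\gamma$ by a multiple, we may assume that $q(\gamma)+|\gamma|\leq-1$. For an integer $t\geq 2$, apply Lemmas~\ref{lem:lower} and~\ref{lem:wild}\two\ with
\[
\beta=t\gamma,\qquad L_0=t\sum_iL_i,\qquad m=t^2|\gamma|,\qquad n=m+\chi(\cO_{t\gamma}).
\]
This gives a generic class $L'$ with $L'\cdot E_i\geq t-1$ for all $i$, such that
\[
\dim\M_{L'}(n)\geq2n-t^2\big(q(\gamma)+|\gamma|\big)\geq2n+t^2.
\]
Since $n$ is a quadratic polynomial in $t$ with positive leading coefficient, the result follows.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{Artamkin} I.~V.~Artamkin, On the deformation of sheaves, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 52 (1988).

\bibitem{Artin} M.~Artin, On isolated rational singularities of surfaces, \emph{Amer. J. Math.} 88 (1966).

\bibitem{BBLR} C.~Bartocci, U.~Bruzzo, V.~Lanza and C.~L.~S.~Rava, Hilbert schemes of points of $\mathcal O_{\mathbb P^1}(-n)$ as quiver varieties, \emph{J. Pure Appl. Algebra} 221 (2017).

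\bibitem{BC} G.~Bellamy and A.~Craw, Birational geometry of symplectic quotient singularities, \emph{Invent. Math.} 222 (2020).

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, Existence of minimal models for varieties of log general type, \emph{J. Amer. Math. Soc.} 23 (2010).

\bibitem{Bridgeland} T.~Bridgeland, Flops and derived categories, \emph{Invent. Math.} 147 (2002).

\bibitem{CW} A.~Craw and R.~Wye, Hilbert schemes for crepant partial resolutions, arXiv preprint (2024).

\bibitem{CY} A.~Craw and R.~Yamagishi, Hilbert schemes of points on canonical surfaces, arXiv:2607.08913.

\bibitem{Fogarty} J.~Fogarty, Algebraic families on an algebraic surface, \emph{Amer. J. Math.} 90 (1968).

\bibitem{HK} Y.~Hu and S.~Keel, Mori dream spaces and GIT, \emph{Michigan Math. J.} 48 (2000).

\bibitem{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

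\bibitem{Karmazyn} J.~Karmazyn, Quiver GIT for varieties with tilting bundles, \emph{Manuscripta Math.} 154 (2017).

\bibitem{King} A.~D.~King, Moduli of representations of finite-dimensional algebras, \emph{Quart. J. Math. Oxford} 45 (1994).

\bibitem{KR} H.~Kraft and Ch.~Riedtmann, Geometry of representations of quivers, in \emph{Representations of algebras}, London Math. Soc. Lecture Note Ser. 116, 1986.

\bibitem{Kuznetsov} A.~Kuznetsov, Quiver varieties and Hilbert schemes, \emph{Mosc. Math. J.} 7 (2007).

\bibitem{Lipman} J.~Lipman, Rational singularities, with applications to algebraic surfaces and unique factorization, \emph{Publ. Math. IH\'ES} 36 (1969).

\bibitem{Mukai} S.~Mukai, Symplectic structure of the moduli space of sheaves on an abelian or K3 surface, \emph{Invent. Math.} 77 (1984).

\bibitem{Mumford} D.~Mumford, Rational equivalence of $0$-cycles on surfaces, \emph{J. Math. Kyoto Univ.} 9 (1969).

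\bibitem{NN} K.~Nagao and H.~Nakajima, Counting invariant of perverse coherent sheaves and its wall-crossing, \emph{Int. Math. Res. Not.} (2011).

\bibitem{Nakajima} H.~Nakajima, Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras, \emph{Duke Math. J.} 76 (1994).

\bibitem{NY} H.~Nakajima and K.~Yoshioka, Perverse coherent sheaves on blow-up. I. A quiver description, \emph{Adv. Stud. Pure Math.} 61 (2011).

\bibitem{OS} T.~Oda and C.~S.~Seshadri, Compactifications of the generalized Jacobian variety, \emph{Trans. Amer. Math. Soc.} 253 (1979).

\bibitem{PT} R.~Pandharipande and R.~P.~Thomas, Curve counting via stable pairs in the derived category, \emph{Invent. Math.} 178 (2009).

\bibitem{VdB} M.~Van den Bergh, Three-dimensional flops and noncommutative rings, \emph{Duke Math. J.} 122 (2004).

\bibitem{Wemyss} M.~Wemyss, The $\operatorname{GL}(2,\mathbb C)$ McKay correspondence, \emph{Math. Ann.} 350 (2011).

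\end{thebibliography}

\end{document}
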